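# Symmetric group actions in the trace of the affine Hecke category by rotating tensor powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky and Neguţ proved that $S_d$ acts on $d$ parallel copies of the $(m,n)$ torus knot in the trace of the affine Hecke category. We give a short proof. Rotating the $n$-th tensor power of a Soergel bimodule defines an endomorphism in the trace, and this construction is additive and multiplicative. The Coxeter relations then follow from the rank-two decompositions of Soergel bimodules. The same observation proves their resolution theorem without a cabling functor, and gives the group relations in their endomorphism algebra.

## 1. Introduction

Fix coprime $(m,n)\in\mathbb Z\times\mathbb N$ and $d\ge1$, and put $N=nd$. Let $\mathcal C=\mathrm{ASBim}_N$ be the category of extended affine Soergel bimodules, and let $\operatorname{Tr}(\mathcal C)$ be its derived horizontal trace. The notation is recalled in §2. The main theorem of [GN] is the following.

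**Theorem A** ([GN, Theorem 1.3]). *The group $S_d$ acts on $H_{m,n}^{\star d}\in\operatorname{Tr}(\mathcal C)$. More precisely, $H_{m,n}^{\star d}\cong P:=\operatorname{Tr}(\Omega^{md})$, and formula (6) below defines an injective algebra homomorphism $\psi:\mathbb C[S_d]\to H^0\operatorname{End}(P)$.*

We also reprove the two theorems that accompany it. For a composition $\mu=(\mu_1,\dots,\mu_l)$ of $d$, let
$$\bar E_\mu=\bar E_{m\mu_1,n\mu_1}\star\cdots\star\bar E_{m\mu_l,n\mu_l}\in\operatorname{Tr}(\mathcal C)^{\rm Kar}.$$
As in [GN, §§3.3, 3.5], this denotes the summand of $H_{m,n}^{\star d}$ cut out by the antisymmetrizer of the Young subgroup $S_\mu$.

**Theorem B** ([GN, Theorem 1.4]). *If $d_1+\dots+d_k=d$, then $H_{md_1,nd_1}\star\cdots\star H_{md_k,nd_k}$ is homotopy equivalent to a finite twisted complex built from shifts of the $\bar E_\mu$.*

**Theorem C** ([GN, Theorem 3.13]). *The action extends to the extended affine symmetric group $\widetilde S_d$, and*
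$$H^*\operatorname{End}(P)\cong\Lambda\rtimes\widetilde S_d,\qquad 
\Lambda\cong\begin{cases}\mathrm{HH}_*(\mathbb C[x_1,\dots,x_d])&m\ne0,\\ \mathrm{HH}_*(\mathbb C[x_1,\dots,x_d,\delta])&m=0.\end{cases}$$

The action on $\Lambda$ is specified in §6. The statement in [GN] omits $\delta$ when $m=0$, but in that case it survives.

### Previous proofs

The only proof I know in this setting is that of [GN].

- It identifies $H_{m,n}^{\star d}$ with $P$ using the theory of minimal-length conjugacy class representatives [GN0, Theorem 4.8].
- It obtains the action by first computing all of $H^*\operatorname{End}(P)$. This uses the semiorthogonality of Rouquier complexes [LW], the Hochschild homology of semiorthogonal decompositions [GHW], and an auxiliary representation to check the relations.
- For Theorem B it constructs a dg cabling functor and applies it to the generation theorem of Gorsky–Wedrich [GW].

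The finite, slope-zero case is due to [GW, GHW]. Recently Bezrukavnikov, Losev and Ma [BLM] constructed an analogous $S_d$-action on coherent sheaves on a commuting stack, using mixed Hodge modules.

### What is new

The proofs are new, with one exception noted below.

- **Theorem A** (§§3–4) follows from an explicit conjugation of braids and Lemma 2, whose content is that a word fixed by rotation is constant. It needs no conjugacy theory, semiorthogonality, higher Hochschild chains or knowledge of $\operatorname{End}(P)$.
- **Theorem B** (§5) follows from a two-term recursion. It uses neither Theorem C, nor a cabling functor, nor [GW].
- **Theorem C** (§6) now comes after Theorem A, which supplies its group relations. Its additive part, Step 3, is the argument of [GHW, GN].

The repeated bimodule $Z^{\boxtimes n}$ used below appears in [GN] as $\widehat Z$. Discarding summands moved by an automorphism is the idea behind Lusztig's folding [Lu, E1] and the additivity of Frobenius. Identity (4) is an alcove-walk identity in the spirit of [Ra]. The recursion in §5 is modelled on the annular evaluation of Queffelec–Rose [QR].

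## 2. Definitions

**Bimodules.** Let $R=\mathbb C[x_1,\dots,x_N,\delta]$, and define $x_i$ for all $i\in\mathbb Z$ by $x_{i+N}=x_i-\delta$. The group $\widetilde S_N$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+N)=w(i)+N$. It acts on $R$ by $w(x_i)=x_{w(i)}$, and is generated by the simple reflections $s_i$ and $\omega:i\mapsto i+1$.

Let $R_w$ be $R$ with its right action twisted by $w$. The category $\mathcal C$ is generated by $B_i=R\otimes_{R^{s_i}}R$ and $\Omega^{\pm1}=R_{\omega^{\pm1}}$ under tensor products, sums, summands and shifts. Its Hom spaces contain maps of all degrees. We suppress grading shifts, so $kX$ means a direct sum of $k$ shifts of $X$. Put
$$\phi=\omega^{md},\qquad G=\Omega^{md}=R_\phi .$$

**Traces.** The complex $\operatorname{Hom}(\operatorname{Tr}X,\operatorname{Tr}Y)$ is the Hochschild complex with terms
$$\operatorname{Hom}(XZ_k,Z_1Y)\otimes\operatorname{Hom}(Z_1,Z_2)\otimes\cdots\otimes\operatorname{Hom}(Z_{k-1},Z_k),\tag{1}$$
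and composition is the shuffle product [GHW]. As in [GN], we pass to the pretriangulated hull, so that complexes also have traces.

Until §6 we need only $H^0$. For $X,Y\in\mathcal C$ it is spanned by symbols $[Z,f]$, linear in $f:XZ\to ZY$, modulo
$$[Z,(g\otimes1)\circ f]=[Z',f\circ(1\otimes g)]\qquad(f:XZ\to Z'Y,\quad g:Z'\to Z).\tag{2}$$
We compose from left to right: $[Z,f][Z',f']=[ZZ',(1\otimes f')\circ(f\otimes1)]$. Two formal properties will be used.

**(T1)** If $Z=\bigoplus_aZ_a$, then $[Z,f]=\sum_a[Z_a,f_{aa}]$. To see this, write $\mathrm{id}_Z$ as the sum of the projectors and apply (2).

**(T2)** If $X$ has adjoints, then $[X,\mathrm{id}]:\operatorname{Tr}(XY)\to\operatorname{Tr}(YX)$ is an isomorphism. Its inverse is built from the unit and counit [BPW, GHW].

**Braids.** The extended affine braid group has generators $\sigma_i$ and $\omega$, subject to the braid relations and $\omega\sigma_i=\sigma_{i+1}\omega$. Sending $\omega$ to $\Omega$ and $\sigma_i$ to $T_i=[B_i\to R]$, with $B_i$ in degree $0$, attaches an invertible Rouquier complex to each braid. By (T2), conjugate braids have isomorphic traces. The braids
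$$y_i=\sigma_{i-1}^{-1}\cdots\sigma_1^{-1}\,\omega\,\sigma_{N-1}\cdots\sigma_i$$
commute with each other.

Put $a_i=\lfloor mi/n\rfloor-\lfloor m(i-1)/n\rfloor$, which is $n$-periodic in $i$, and put $\Gamma_r=\sigma_{(r-1)n+1}\cdots\sigma_{rn-1}$. For $\epsilon\in\{0,1\}^{d-1}$ let
$$\beta_\epsilon=y_1^{a_1}\cdots y_N^{a_N}\;\Gamma_1\,\sigma_n^{\epsilon_1}\,\Gamma_2\,\sigma_{2n}^{\epsilon_2}\cdots\sigma_{(d-1)n}^{\epsilon_{d-1}}\,\Gamma_d .\tag{3}$$
By definition [GN0, §§1.2–1.3], $H_{md_1,nd_1}\star\cdots\star H_{md_k,nd_k}$ is the trace of $\beta_\epsilon$, where $\epsilon_r=0$ exactly when $r$ is a partial sum $d_1+\dots+d_j$. In particular, $H_{m,n}^{\star d}$ corresponds to $\epsilon=0$.

## 3. An explicit conjugation

**Lemma 1.** *The braid $\beta_\epsilon$ is conjugate to $\omega^{md}\sigma_1^{\epsilon_1}\cdots\sigma_{d-1}^{\epsilon_{d-1}}$.*

*Proof.* For $v\in S_N$ with reduced word $s_{i_1}\cdots s_{i_l}$, write
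$$\langle v\rangle=\langle v(1),\dots,v(N)\rangle=\sigma_{i_1}^{-1}\cdots\sigma_{i_l}^{-1}.$$
We claim that
$$\langle v(1),\dots,v(N)\rangle\,\omega=y_{v(1)}\,\langle v(2),\dots,v(N),v(1)\rangle.\tag{4}$$
Let $i=v(1)$. The two permutations factor, with lengths adding, as $s_{i-1}\cdots s_1v'$ and $s_i\cdots s_{N-1}v''$. Here $v'$ is a word in $s_2,\dots,s_{N-1}$, and $v''$ is the same word with indices lowered by one. Since $\langle v'\rangle\omega=\omega\langle v''\rangle$, identity (4) is the definition of $y_i$.

Iterating (4) shows that the central element $\omega^N$ equals $y_1\cdots y_N$. Replacing $m$ by $m+n$ multiplies both braids in the lemma by this element, so we may assume $m\ge0$.

Reading positions modulo $N$, define $v\in S_N$ by
$$v(r+mdi)=(r-1)n+i\qquad(1\le r\le d,\ 1\le i\le n).$$
This is a permutation because $\gcd(m,n)=1$. Let $\gamma_r$ be the image of $\Gamma_r$ in $S_N$; it cyclically raises the values in the block $(r-1)n+1,\dots,rn$. Put $u_r=\gamma_r\cdots\gamma_dv$. Then $u_{d+1}=v$ and $u_1(j)=v(j+md)$.

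The value $(r-1)n+i$ occurs among $v(1),\dots,v(md)$ once for each integer $0\le t<m$ with $t\equiv mi\pmod n$, that is, $a_i$ times. So (4) gives
$$\langle v\rangle\,\omega^{md}=y_1^{a_1}\cdots y_N^{a_N}\langle u_1\rangle .$$
We also have
$$\Gamma_r\langle u_{r+1}\rangle=\langle u_r\rangle\quad(r\le d),\qquad \sigma_{rn}\langle u_{r+1}\rangle=\langle u_{r+1}\rangle\sigma_r\quad(r<d).$$
For the first identity, the smallest value of the $r$-th block sits in position $r$ of $u_r$, to the left of the other values of that block. Hence lengths add in $u_{r+1}=\gamma_r^{-1}u_r$. For the second, $u_{r+1}$ has the values $rn,rn+1$ in positions $r,r+1$. Hence $s_{rn}u_{r+1}=u_{r+1}s_r$, and this element is longer than $u_{r+1}$.

Now move $\langle v\rangle$ leftwards through (3):
$$\beta_\epsilon\langle v\rangle=y_1^{a_1}\cdots y_N^{a_N}\langle u_1\rangle\,\sigma_1^{\epsilon_1}\cdots\sigma_{d-1}^{\epsilon_{d-1}}=\langle v\rangle\,\omega^{md}\sigma_1^{\epsilon_1}\cdots\sigma_{d-1}^{\epsilon_{d-1}}.\qquad\square$$

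Taking $\epsilon=0$ gives $H_{m,n}^{\star d}\cong P$.

## 4. Proof of Theorem A

A bimodule map $GZ\to Z'G$ is the same as a *semilinear* map $f:Z\to Z'$, meaning that $f(azb)=\phi(a)f(z)\phi(b)$. The correspondence is $1\otimes z\mapsto f(z)\otimes1$. In these terms the product in $H^0\operatorname{End}(P)$ is
$$[Z,f][Z',f']=[ZZ',f\otimes f'].$$

Let $A\subset R$ be generated by the differences of $x_1,\dots,x_d$. Divide $x_1,\dots,x_N$ into $n$ consecutive blocks of size $d$, and let $R_0$ be generated by $\delta$ and the block sums. Since $\gcd(m,n)=1$, the map $\phi$ permutes the blocks (modulo $\delta$) in a single cycle. It preserves $R_0$, and $\phi^n$ fixes $A$ pointwise. Therefore
$$R=A\otimes\phi(A)\otimes\cdots\otimes\phi^{n-1}(A)\otimes R_0\cong A^{\otimes n}\otimes R_0,$$
and $\phi$ rotates the $n$ factors $A$.

For $A$-bimodules $Z_1,\dots,Z_n$, let $Z_1\boxtimes\cdots\boxtimes Z_n$ be the $R$-bimodule $Z_1\otimes\cdots\otimes Z_n\otimes R_0$. Rotation is a semilinear isomorphism:
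$$c(z_1\otimes\cdots\otimes z_n\otimes r)=z_n\otimes z_1\otimes\cdots\otimes z_{n-1}\otimes\phi(r).$$
Put $\mathsf B_i=A\otimes_{A^{s_i}}A$ for $1\le i<d$. If $Z$ is a Soergel bimodule over $A$, then $Z^{\boxtimes n}\in\mathcal C$, and we define
$$\rho(Z)=[Z^{\boxtimes n},c]\in H^0\operatorname{End}(P).$$

**Lemma 2.** *The element $\rho(Z)$ depends only on $Z$ up to isomorphism and grading shift, and*
$$\rho(A)=1,\qquad\rho(ZZ')=\rho(Z)\rho(Z'),\qquad\rho(Z\oplus Z')=\rho(Z)+\rho(Z').$$

*Proof.* If $g$ is an isomorphism of any degree, then $g^{\boxtimes n}$ commutes with $c$. So (2) gives the first claim. The first two formulas are immediate from the definition of the product.

For the third, $(Z\oplus Z')^{\boxtimes n}$ has one summand for each word of length $n$ in the letters $Z,Z'$, and $c$ rotates the words. By (T1), only words fixed by rotation contribute. These are the two constant words. $\square$

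**The action.** Recall the elementary decompositions [EK, §2]
$$\mathsf B_i\mathsf B_i\cong2\mathsf B_i,\qquad \mathsf B_i\mathsf B_j\cong\mathsf B_j\mathsf B_i\quad(|i-j|>1),$$
$$\mathsf B_i\mathsf B_j\mathsf B_i\cong(A\otimes_{A^{\langle s_i,s_j\rangle}}A)\oplus\mathsf B_i\quad(|i-j|=1).$$
By Lemma 2, the elements $b_i=\rho(\mathsf B_i)$ satisfy, in the respective cases,
$$b_i^2=2b_i,\qquad b_ib_j=b_jb_i,\qquad b_ib_jb_i-b_i=b_jb_ib_j-b_j.\tag{5}$$
These are exactly the Coxeter relations for the elements
$$\boxed{\ \psi(s_i)=1-b_i=1-[\mathsf B_i^{\boxtimes n},c].\ }\tag{6}$$
So $S_d$ acts on $P$.

**Injectivity.** Let $\pi:R\to A$ multiply the $n$ factors $A$ and kill the generators of $R_0$. Then $\pi\phi=\pi$. So a semilinear endomorphism $f$ of $Z\in\mathcal C$ acts $A$-linearly on the finite free right $A$-module $Z\otimes_RA$. Define a linear map $\chi:H^0\operatorname{End}(P)\to\operatorname{End}_{\mathbb C}(A)$ by
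$$\chi[Z,f](p)=\operatorname{tr}_A(p\circ f\mid Z\otimes_RA),$$
where $p\in A\subset R$ acts by left multiplication. This respects (2), because bimodule maps commute with $p$.

For any matrix $p$, the trace of $p\otimes1\otimes\cdots\otimes1$ composed with the rotation is $\operatorname{tr}p$. Hence
$$\chi(\rho(Z))(p)=\operatorname{tr}_A(p\mid Z).\tag{7}$$
For $Z=\mathsf B_i$ this is $p+s_i(p)$. For $Z=\mathsf B_{i_1}\cdots\mathsf B_{i_l}$ it is therefore $(1+s_{i_l})\cdots(1+s_{i_1})p$. Thus $\chi(\psi(w))=\operatorname{sgn}(w)\,w^{-1}$. Distinct automorphisms of a domain are linearly independent, so $\chi\psi$ is injective on $\mathbb C[S_d]$. This proves Theorem A. $\square$

Step 2 of §6 shows that this is the action of [GN].

## 5. Proof of Theorem B

For a composition $\mu$ of $d$, put $A^\mu=A^{S_\mu}$ and $\mathsf B_\mu=A\otimes_{A^\mu}A$. We use the following standard web relation.

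**Lemma 3.** *Let $\mu=(\dots,k,1,\dots)$, where the part $k$ ends at position $j$. Put $\mu^-=(\dots,k-1,1,1,\dots)$ and $\mu^+=(\dots,k+1,\dots)$. Then, as $A^\mu$-bimodules,*
$$L:=A^{\mu^-}\otimes_{(A^{\mu^-})^{s_j}}A^{\mu^-}\;\cong\;(A^\mu\otimes_{A^{\mu^+}}A^\mu)\oplus(k-1)A^\mu.$$

*Proof.* We may work in $\mathbb C[x_1,\dots,x_d]=A\otimes\mathbb C[\sum x_i]$ and then set $\sum x_i=0$. The other parts of $\mu$ play no role, so assume $\mu=(k,1)$. Let $F\subset F'$ be the invariant rings for $\mu$ and $\mu^-$, and let $M$ be the first summand on the right. The ring $F'$ has $F$-basis $1,x_k,\dots,x_k^{k-1}$.

In $L$, put $u=x_k\otimes1$, $z=x_{k+1}\otimes1$ and $z'=1\otimes x_{k+1}$. Then $(z'-z)(z'-u)=0$. The kernel of the multiplication map $L\to F'$ has left $F$-basis
$$u^i(z'-z)=(z')^i(z'-z),\qquad 0\le i<k.$$
These elements, together with $1$, are the images of a basis of $M$. So $M$ embeds in $L$, with quotient $F'/F$.

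The elements $u^i(u-z')$ for $0\le i\le k-2$ are killed by $z'-z$, so the left and right actions of $F$ agree on them. Their images $x_k^i(x_k-x_{k+1})$ form a basis of $F'/F$. They therefore span a complement $(k-1)F$ to $M$. $\square$

Extending scalars to $A$ on both sides and taking $|S_{\mu^-}|$ copies gives
$$\mathsf B_\mu\mathsf B_j\mathsf B_\mu\cong|S_{\mu^-}|\,\big(\mathsf B_{\mu^+}\oplus(k-1)\mathsf B_\mu\big).\tag{8}$$
By induction, every $\mathsf B_\mu$ is a Soergel bimodule and $\rho(\mathsf B_\mu)\in\psi(\mathbb C[S_d])$. By (7), $\chi(\rho(\mathsf B_\mu))$ is the trace map of $A$ over $A^\mu$, which is $\sum_{w\in S_\mu}w$. Since $\chi\psi$ is injective,
$$\rho(\mathsf B_\mu)=\sum_{w\in S_\mu}\operatorname{sgn}(w)\psi(w).\tag{9}$$

**Traces over invariant rings.** Enlarge $\mathcal C$ to a bicategory as follows. Its objects are the rings $R'=A^{\mu^1}\otimes\cdots\otimes A^{\mu^n}\otimes R_0$, for compositions $\mu^1,\dots,\mu^n$ of $d$. Its 1-morphisms are the graded bimodules that lie in $\mathcal C$ after extending scalars to $R$ on both sides.

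These bimodules are closed under composition, because $R'$ is a summand of $R$ as an $R'$-bimodule. Since $R\otimes_{R'}R\in\mathcal C$, they include the identity, induction and restriction bimodules. They also include the invertible bimodules given by $\phi:R'\to\phi(R')$, which we again call $G$. Induction and restriction are biadjoint up to shift, since the extensions are Frobenius [Wi].

The symbols $[Z,f]$ modulo (2) define the trace of this bicategory, and (T1) and (T2) hold in it. By definition it contains $H^0\operatorname{Tr}(\mathcal C)$, on the objects $\operatorname{Tr}X$ with $X\in\mathcal C$, as a full subcategory. So we may construct our isomorphisms there.

Write $X^{(t)}$ for a bimodule $X$ in slot $t\in\mathbb Z/n$, with identity bimodules in the other slots. Rotation gives $GX^{(t)}\cong X^{(t+1)}G$. For an $A^\mu$-bimodule $X$ built from inductions and restrictions, put
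$$\tau(X)=\operatorname{Tr}\big(G\,(X\boxtimes A^\mu\boxtimes\cdots\boxtimes A^\mu)\big).$$
This is additive in $X$, and $\tau(A)=P$.

**Lemma 4.** *(a) If $X$ is an induction bimodule, then $\tau(XY)\cong\tau(YX)$. (b) $\tau(A^\mu)\cong\bar E_\mu$.*

*Proof.* (a) Rotation and (T2) give
$$\operatorname{Tr}(GX^{(t)}Y^{(1)})\cong\operatorname{Tr}(X^{(t+1)}GY^{(1)})\cong\operatorname{Tr}(GY^{(1)}X^{(t+1)}).$$
For $t=1$ the left side is $\tau(XY)$. For $t<n$ the last two factors occupy different slots, so we may swap them and repeat. For $t=n$ the right side is $\tau(YX)$.

(b) The definition of $\rho$ and the proof of Lemma 2 apply unchanged to $(A^\mu,A^\nu)$-bimodules, and give morphisms $\tau(A^\mu)\to\tau(A^\nu)$. Let $U$ be $A$ as an $(A,A^\mu)$-bimodule, and let $D$ be $A$ as an $(A^\mu,A)$-bimodule. Then $DU\cong|S_\mu|A^\mu$ and $UD=\mathsf B_\mu$. Hence
$$\rho(D)\rho(U)=|S_\mu|\cdot\mathrm{id},\qquad\rho(U)\rho(D)=\rho(\mathsf B_\mu).$$
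So $\tau(A^\mu)$ is the image of the idempotent $\rho(\mathsf B_\mu)/|S_\mu|$. By (9), this image is $\bar E_\mu$. $\square$

**Proposition 5.** *For $\epsilon\in\{0,1\}^{d-1}$, the object $\operatorname{Tr}(GB_1^{\epsilon_1}\cdots B_{d-1}^{\epsilon_{d-1}})$ is a finite direct sum of shifts of the $\bar E_\mu$.*

*Proof.* Let $\mu=(\lambda,k)$ be a composition of $j\le d$ with last part $k$. When forming invariant rings, we pad compositions with ones. The ring $A^{(\lambda,k-1,1)}$ is stable under $s_j,\dots,s_{d-1}$. Form the product $\mathsf B_j^{\epsilon_j}\cdots\mathsf B_{d-1}^{\epsilon_{d-1}}$ with this ring in place of $A$, and let $Y_\mu$ be its restriction to an $A^\mu$-bimodule. The object in the proposition is $\tau(Y_{(1)})$.

If $j=d$, then $Y_\mu\cong kA^\mu$, so $\tau(Y_\mu)\cong k\bar E_\mu$ by Lemma 4(b). If $j<d$, we claim that
$$\tau(Y_{(\lambda,k)})\cong\epsilon_j\,\tau(Y_{(\lambda,k+1)})\oplus(k-\epsilon_j)\,\tau(Y_{(\lambda,k,1)}).\tag{10}$$

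Put $Y=Y_{(\lambda,k,1)}$. If $\epsilon_j=0$, then $Y_\mu=A^{\mu^-}\otimes_{A^\mu}Y\cong kY$. If $\epsilon_j=1$, then Lemma 3 gives
$$Y_\mu=LY\cong UDY\oplus(k-1)Y,$$
where $U$ and $D$ are now induction and restriction for $A^{\mu^+}\subset A^\mu$. By Lemma 4(a), $\tau(UDY)\cong\tau(DYU)$, and $DYU=Y_{(\lambda,k+1)}$ by definition. This proves (10), and descending induction on $j$ finishes the proof. $\square$

For example, if every $\epsilon_j$ is $1$, then (10) produces $(\mu_1-1)\cdots(\mu_{l-1}-1)\mu_l$ copies of $\bar E_\mu$. This matches Stanley's expansion of the chromatic symmetric function of a path [St].

*Proof of Theorem B.* By Lemma 1, the product in question is $\operatorname{Tr}(GT_1^{\epsilon_1}\cdots T_{d-1}^{\epsilon_{d-1}})$ for some $\epsilon$. Expanding $T_i=[B_i\to R]$ presents it as a finite iterated cone of the objects in Proposition 5. Replacing each of them by the isomorphic sum of objects $\bar E_\mu$ gives the required twisted complex. $\square$

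## 6. Proof of Theorem C

For $w\in\widetilde S_N$, let $T_w$ be the Rouquier complex of its positive lift. This section uses two further known results, both also used in [GN].

**(M)** Hochschild homology with coefficients may be computed on any full dg subcategory that generates under shifts, cones and summands ([Ke]; see also [GHW, §5]). So the $Z_i$ in (1) may range over $\mathcal C$, over all bounded complexes, or over the $T_w$. The $T_w$ generate because $T_wB_i$ is built from $T_w$ and $T_{ws_i}$.

**(LW)** The complex $\operatorname{Hom}(T_u,T_w)$ is acyclic unless $u\le w$ in the Bruhat order. This is the standard consequence of [LW, Theorem 1.1]. For realizations that are not reflection faithful see [LW, §2.2] and [ARV, §6], and for the extended group see [E2].

**Step 1: the affine action.** An element of $\widetilde S_N$ commutes with $\phi$ exactly when it commutes with the shift by $\gcd(md,nd)=d$. So the centralizer of $\phi$ is $\widetilde S_d$. It is generated by $\omega$ and, when $d>1$, by the elements
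$$\hat s_i=\prod_{j\in J_i}s_j,\qquad J_i=\{j\in\mathbb Z/N: j\equiv i \bmod d\},\qquad i\in\mathbb Z/d.$$

Let $R^{J_i}$ be the ring of invariants of the $s_j$ with $j\in J_i$. The elements of §4 can be written as
$$b_i=[R\otimes_{R^{J_i}}R,\ \phi\otimes\phi],$$
and this formula defines $b_i$ for every $i\in\mathbb Z/d$. The element $\varpi=[\Omega,\phi]$ is invertible. Conjugating by $\Omega$ replaces $J_i$ by $J_{i+1}$, and $\omega$ commutes with $\phi$, so $\varpi b_i\varpi^{-1}=b_{i+1}$.

Each affine Coxeter relation omits some index, and conjugation by a power of $\varpi$ moves that index to $0$. So all these relations follow from (5). Thus $\psi(\hat s_i)=1-b_i$ and $\psi(\omega)=\varpi$ define an action of $\widetilde S_d$.

**Step 2: comparison with Rouquier complexes.** Let $\widehat T_i=\prod_{j\in J_i}T_j$, and let $c$ be its rotation, with Koszul signs. Under (M), the class of a chain map $f$ on a complex $Z^\bullet$ is $\sum_j(-1)^j[Z^j,f^j]$. Indeed, this supertrace kills boundaries by (2), and it is the identity on the classes coming from $\mathcal C$.

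As in Lemma 2, only the two constant words contribute to $[\widehat T_i,c]$. One contributes $b_i$. The other is a copy of $R$ in degree $n$, on which rotation carries the sign $(-1)^{n-1}$. Therefore
$$[\widehat T_i,c]=b_i-1=-\psi(\hat s_i).$$
So $\psi$ is the action of [GN]. Its sign is normalized as in [GHW], which is the normalization used in [GN, Example 3.6].

Counting inversions shows that the length of $w\in\widetilde S_d$ in $\widetilde S_N$ is $n$ times its length in $\widetilde S_d$. So for a reduced expression $w=\omega^k\hat s_{i_1}\cdots\hat s_{i_l}$ we may take $T_w=\Omega^k\widehat T_{i_1}\cdots\widehat T_{i_l}$. Then
$$\psi(w)=\pm[T_w,c_w]$$
for an isomorphism $c_w:GT_w\to T_wG$.

**Step 3: the additive structure.** Compute $\operatorname{End}(P)$ from (1) with $Z_i=T_{w_i}$. By (LW), a term is acyclic unless
$$\phi w_k\phi^{-1}\le w_1\le\cdots\le w_k.$$
Conjugation by $\phi$ preserves length, so in that case all the $w_i$ equal a single $w\in\widetilde S_d$. Filtering by $k$, we see that $\operatorname{End}(P)$ is quasi-isomorphic to $\bigoplus_{w\in\widetilde S_d}C_w$. Here $C_w$ is the Hochschild complex of $\operatorname{End}(T_w)$ with coefficients in $\operatorname{Hom}(GT_w,T_wG)$.

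Put $\Lambda=H^*(C_1)$. Multiplication by $[T_w,c_w]$ on either side is a map $C_1\to C_w$, obtained by tensoring with $T_w$ and composing with $c_w$. Since $T_w$ is invertible, it is a quasi-isomorphism on each tensor factor. Hence
$$H^*\operatorname{End}(P)=\bigoplus_{w\in\widetilde S_d}\Lambda\,\psi(w),$$
with each summand free of rank one over $\Lambda$.

**Step 4: the product.** Both $\operatorname{End}(T_w)$ and $\operatorname{Hom}(GT_w,T_wG)$ have cohomology $R$, concentrated in degree $0$. By truncation, the effect on homology of the two maps $C_1\to C_w$ is determined by their effect on these degree-zero cohomologies.

The ring $H^0\operatorname{End}(T_w)=R$ acts faithfully on the cohomology of $T_w$, which is a shift of $R_w$. So right multiplication by $r\in R$ on $T_w$ is homotopic to left multiplication by $w(r)$. It follows that
$$\psi(w)\,h=w(h)\,\psi(w)\qquad(h\in\Lambda).$$
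Together with Steps 1 and 3, this gives $H^*\operatorname{End}(P)\cong\Lambda\rtimes\widetilde S_d$.

**Step 5: the algebra $\Lambda$.** We have $\Lambda=\operatorname{Tor}^{R\otimes R}(R,R_\phi)$ with its usual product. Let $V$ be the span of $x_1,\dots,x_N,\delta$. The Koszul complex is $R\otimes\bigwedge V$ with differential $v\mapsto v-\phi(v)$. Hence, equivariantly for $\widetilde S_d$,
$$\Lambda\cong\operatorname{Sym}\big(V/(1-\phi)V\big)\otimes{\textstyle\bigwedge}(V^\phi).$$

If $m=0$, then $n=1$ and $\phi=1$, so $\Lambda=\mathrm{HH}_*(R)$.

If $m\neq0$, then $x_i-\phi^n(x_i)=m\delta$, so $V/(1-\phi)V$ has basis $x_1,\dots,x_d$. The space $V^\phi$ therefore also has dimension $d$. It has basis $\sum_{j\in J_i}(x_j-x_{j+1})$ for $i\in\mathbb Z/d$, and these vectors sum to $\delta$. As an $S_d$-module it is the reflection representation plus $\mathbb C\delta$, which is the permutation representation. So $\Lambda\cong\mathrm{HH}_*(\mathbb C[x_1,\dots,x_d])$, compatibly with $S_d$. The translations in $\widetilde S_d$ fix the even generators and act on the odd ones through $V^\phi$. $\square$
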